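\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\uB}{\underline B}
\newcommand{\uo}{\underline\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Besov embeddings with one difference per scale]{Embeddings of Besov spaces with slowly varying smoothness: one difference per scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 26A15, 26D10}
\keywords{Besov spaces, slowly varying smoothness, small Lebesgue spaces, lacunary differences, entropy, optimal embeddings}

\begin{abstract}
Neves and Opic embedded the Besov space $B^{0,b}_{p,r}(\R^n)$ with slowly varying smoothness $b$ into spaces $Z_{p,q,n,\bar b}$ of small Lebesgue type. We replace the supremum in the modulus of continuity by an infimum, so that only one difference per scale and direction is controlled. For all $0<p<\infty$ and $0<r\le q\le\infty$ we characterize those $b$ for which the same conclusion still holds. For logarithmic $b$ we find the optimal rearrangement-invariant target in every case. We also weaken the hypothesis in a second way, valid for all $b$, and compute the best leading constant for regular $b$.
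\end{abstract}

\maketitle

\section{Introduction}

Besov spaces of generalized smoothness measure regularity on a scale finer than that of powers. Their optimal embeddings into rearrangement-invariant (r.i.) spaces have been studied in many works (see, e.g., \cite{Net87}, \cite{Kol89}, \cite{Gol07}, \cite{Mar08}, \cite{GPS12}, \cite{DT19}).

The spaces $B^{0,b}_{p,r}$, whose smoothness is just a slowly varying function $b$, form a limiting case. Definitions that are equivalent for positive smoothness give different spaces here (cf.\ \cite{DT18}, \cite{DT22}). Their sharp Lorentz--Karamata targets were found in \cite{CGO08} and \cite{CGO11}. Smaller targets were obtained in \cite{CD15} and \cite{Dom16} for periodic functions and logarithmic $b$, and then by Neves and Opic in general. To state their result (see Section~2 for the notation), assume that
\begin{equation}\label{b}
\|t^{-1/r}b(t)\|_{r;(0,1)}=\infty,\qquad \|t^{-1/r}b(t)\|_{r;(1,\infty)}<\infty,
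\end{equation}
and put
\begin{gather}
b_r(t):=\|\tau^{-1/r}b(\tau)\|_{r;(t,\infty)},\qquad \bar b:=b_r^{1-r/q}\,b^{r/q},\label{bbar}\\
\|f\|_Z=\|f\|_{Z_{p,q,n,\bar b}}:=\big\|t^{-1/q}\,\bar b(t^{1/n})\,\|f^*\|_{p;(0,t)}\big\|_{q;(0,\infty)}.\notag
\end{gather}

\begin{theorem}[{\cite[Theorem 3.1]{NO19}}]\label{NO}
Let $1<p<\infty$, $1\le r,q<\infty$, and let $b\in SV(0,\infty)$ satisfy \eqref{b}. Then $B^{0,b}_{p,r}(\R^n)\hookrightarrow Z_{p,q,n,\bar b}(\R^n)$ if and only if $q\ge r$.
\end{theorem}

The hypothesis of this theorem involves $\|\Delta_hf\|_p$ for \emph{all} small steps $h$. Our purpose is to reach the same conclusion from much less. When $n=1$, we replace
\[
\omega_1(f,t)_p=\sup_{|h|\le t}\|\Delta_hf\|_p\qquad\text{by}\qquad \uo(f,t)_p=\inf_{t/2\le|h|\le t}\|\Delta_hf\|_p .
\]
In $\R^n$ we keep $n$ independent steps at each scale. Theorem~\ref{main} gives a necessary and sufficient condition on $p,q,r,b$ under which this replacement is possible. For example, if $n=1$, $0<p\le2$ and $h_j\in[2^{-j-1},2^{-j}]$ are arbitrary, then
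\begin{equation}\label{ex}
\int_0^1 f^*(t)^p\log\frac et\,dt\le C_p\Big(\|f\|_p^p+\sum_{j\ge1}\|\Delta_{h_j}f\|_p^p\Big).
\end{equation}
For $p>2$ and $h_j=2^{-j}$, finiteness of the right-hand side implies no integrability beyond $L_p$. This is a case of Theorem~\ref{hull}, which gives the optimal r.i.\ target for every logarithmic $b$. Finally, Theorem~\ref{const} strengthens the embedding of Theorem~\ref{NO} for every $b$, including those excluded by Theorem~\ref{main}, and identifies its best leading constant for regular $b$.

Theorem~\ref{main} does not follow from Theorem~\ref{NO} by an equivalence of norms (Remark~\ref{rem}\,(iii)). Its proof rests on an entropy estimate, Theorem~\ref{ent}, which we obtain by the heat flow method of Stam \cite{Sta59} and Bakry and \'Emery \cite{BE85}.

Our model is the discrete cube, with the steps in the role of coordinates. There \eqref{ex} with $p=2$ corresponds to the inequality of Gross \cite{Gro75}. Lemma~\ref{tal} is an analogue of Talagrand's form \cite{Tal94} of the Kahn--Kalai--Linial theorem \cite{KKL88}, and our examples for $p<2$ imitate the tribes of \cite{BL85}. A related effect on the line is that Cantor--Lebesgue measures are $L_p$-improving \cite{Chr85}. For nonlocal energies in which the steps are distributed with a density, embeddings and logarithmic Sobolev inequalities appear in \cite{CdP17}, \cite{Fog21} and \cite{PLQR26}.

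Section~2 fixes the notation and Section~3 states the results. The entropy estimate and the test functions are in Section~4. Theorem~\ref{main} is proved in Sections~5 and~6, and the other two theorems in Sections~7 and~8.

\section{Notation, definitions and basic properties}

From now on
\[
n\in\N,\qquad 0<p<\infty,\qquad 0<r\le q\le\infty,\qquad s:=\min\{p,2\},
\]
and $\infty/\infty:=1$ in \eqref{bbar}. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the functions and running indices involved, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Further, $|G|$ is the Lebesgue measure of $G$, $f^*$ is the non-increasing rearrangement of $f$, $\Delta_hf:=f(\cdot+h)-f$, $e_1,\dots,e_n$ is the standard basis, and $\ell(t):=1+\max\{0,\log(1/t)\}$. The quasi-norm of $L_r(c,d)$ is $\|\cdot\|_{r;(c,d)}$. Sequences are indexed by $\N_0$ and multiplied termwise.

A positive measurable function $b$ belongs to $SV(0,\infty)$ if, for every $\eps>0$, the functions $t^\eps b(t)$ and $t^{-\eps}b(t)$ are equivalent to a non-decreasing and a non-increasing function, respectively. We always assume that $b\in SV(0,\infty)$ satisfies \eqref{b}.

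\begin{definition}
A \emph{$t$-frame} is an $n$-tuple of vectors $h_i\in\R^n$ such that $|h_i|\le t$ and $|\det(h_1,\dots,h_n)|\ge(t/2)^n$. For $f\in L_p(\R^n)$ put
\[
\uo(f,t)_p:=\inf\big\{\max_i\|\Delta_{h_i}f\|_p:\ (h_1,\dots,h_n)\text{ is a $t$-frame}\big\}.
\]
The classes $B^{0,b}_{p,r}$, $D^{0,b}_{p,r}$ and $\uB^{0,b}_{p,r}$ on $\R^n$ are defined by the finiteness of
\begin{align*}
\|f\|_B&:=\|f\|_p+\|t^{-1/r}b(t)\,\omega_1(f,t)_p\|_{r;(0,1)},\\
\|f\|_D&:=\|f\|_p+\big\|\big(b(2^{-j})\max_i\|\Delta_{2^{-j}e_i}f\|_p\big)_{j\ge1}\big\|_{\ell_r},\\
\|f\|_{\uB}&:=\|f\|_p+\|t^{-1/r}b(t)\,\uo(f,t)_p\|_{r;(0,1)}.
\end{align*}
\end{definition}

We do not claim that $\uB^{0,b}_{p,r}$ is linear; an embedding means the inequality between the functionals. Since $(2^{-j}e_i)_i$ is a $t$-frame for $2^{-j}\le t\le2^{1-j}$,
\begin{equation}\label{chain}
B^{0,b}_{p,r}\hookrightarrow D^{0,b}_{p,r}\hookrightarrow\uB^{0,b}_{p,r}.
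\end{equation}

Put
\[
\beta_j:=b(2^{-j}),\qquad\bar\beta_j:=\bar b(2^{-j}),\qquad\sigma_m:=\|(\beta_j)_{0\le j\le m}\|_{\ell_r}.
\]
For every $\eps>0$ we have $\beta_j\lesssim2^{\eps|j-k|}\beta_k$, and the same is true of $\sigma$ and $\bar\beta$. Hence, for fixed $0<\gamma<1$, $0<v<\infty$ and all $x_k\ge0$,
\begin{equation}\label{conv}
\Big\|\Big(\bar\beta_j\Big(\sum_k\gamma^{|j-k|}x_k^v\Big)^{1/v}\Big)_j\Big\|_{\ell_q}\lesssim\|\bar\beta x\|_{\ell_q}.
\end{equation}
This includes the case $q=r$, $\bar\beta=\beta$, and it also holds without weights. Integration gives
\begin{equation}\label{tail}
\|\tau^{-1/q}\bar b(\tau)\|_{q;(t,\infty)}=(r/q)^{1/q}\,b_r(t),
\end{equation}
with the factor $1$ if $q=\infty$. Thus $\|(\bar\beta_j)_{j\le m}\|_{\ell_q}\approx b_r(2^{-m})\approx\sigma_m\to\infty$. The integers
\[
m_k:=\min\{m\in\N_0:\sigma_m\ge2^k\sigma_0\}
\]
satisfy $m_0=0$ and $\sigma_{m_k}\approx2^k$.

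A \emph{system of steps} is a family $(h_{j,i})_{j\ge1,\,1\le i\le n}$ in $\R^n$ with
\begin{equation}\label{sys}
|h_{j,i}|\le2^{-j},\qquad|\det(h_{j,1},\dots,h_{j,n})|\ge2^{-(j+2)n}.
\end{equation}
Given such a system, we put, for $j\ge1$,
\[
\delta_j(f):=\Big(\sum_i\|\Delta_{h_{j,i}}f\|_p^p\Big)^{1/p},\qquad
d_j(f):=\Big(\sum_{k\ge j}2^{(j-k)/2}\delta_k(f)^p\Big)^{1/p}.
\]
We also put $\delta_0(f):=\|f\|_p$ and $d_0(f):=c_0\|f\|_p$, where $c_0=c_0(n,p)\ge1$ is so large that always $d_j(f)\le d_0(f)$. Continuity of translations gives $d_j(f)\to0$, and \eqref{conv} gives $\|\beta d(f)\|_{\ell_r}\lesssim\|\beta\delta(f)\|_{\ell_r}$.

For fixed $j$, the $n$-tuples in \eqref{sys} form a compact set containing all $t$-frames with $2^{-j-1}\le t\le2^{-j}$. Minimizing $\delta_j(f)$ over this set, we obtain for each $f$ a system with
\begin{equation}\label{choice}
\|\beta\delta(f)\|_{\ell_r}\lesssim\|f\|_{\uB}.
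\end{equation}

Finally, let $T_k(a):=\min\{(2^{1-k}a-1)_+,1\}$ for $a\ge0$, $k\in\N_0$. Then
\begin{equation}\label{trunc}
\sum_k2^{kp}|T_k(a)-T_k(a')|^p\lesssim|a-a'|^p.
\end{equation}
Indeed, $2^{k-1}|T_k(a)-T_k(a')|$ is the length of the part of $[2^{k-1},2^k]$ lying between $a$ and $a'$. Apart from at most two, the non-zero lengths form a geometric progression.

\section{Main results}

We use two conditions on $b$.
\begin{itemize}
\item[(A)] $\|(\beta_j)_{j\in S}\|_{\ell_r}\gtrsim\sigma_m$ for all $m\in\N_0$ and all $S\subset\N_0$ with $0\in S$ and $\#S=m+1$.
\item[(B)] For some $u\in(0,s)$, the sequence $(\sigma_m^u)$ is equivalent to a non-decreasing convex sequence.
\end{itemize}

\begin{theorem}\label{main}
Let $n\in\N$, $0<p<\infty$, $0<r\le q\le\infty$, and let $b\in SV(0,\infty)$ satisfy \eqref{b}. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\uB^{0,b}_{p,r}(\R^n)\hookrightarrow Z_{p,q,n,\bar b}(\R^n)$.
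\item[(ii)] $D^{0,b}_{p,r}(\R^n)\hookrightarrow Z_{p,q,n,\bar b}(\R^n)$.
\item[(iii)] Either {\rm(A)} and {\rm(B)} hold, or {\rm(A)} holds, $r=\min\{p,2\}$ and $q\ge p$.
\end{itemize}
\end{theorem}

If $b\approx\ell^\alpha$ on $(0,1)$, then (A) means that $\alpha\ge0$, and in that case $\sigma_m\approx(m+1)^{\alpha+1/r}$. This gives the next assertion.

\begin{corollary}
Let $b\approx\ell^\alpha$ on $(0,1)$. The embeddings of Theorem~\ref{main} hold if and only if either $\alpha\ge0$ and $\alpha+1/r>1/s$, or $\alpha=0$, $r=s$ and $q\ge p$.
\end{corollary}

\begin{remark}\label{rem}
(i) Condition (A) holds whenever $b$ is non-increasing on $(0,1)$.

(ii) If $r<\infty$ and (A) holds, then $(\sigma_m^r)$ is equivalent to a non-decreasing convex sequence, namely to
\[
\Phi_m:=\inf\Big\{\sum_{j\in S}\beta_j^r:\ 0\in S,\ \#S=m+1\Big\}.
\]
To see that $2\Phi_m\le\Phi_{m+1}+\Phi_{m-1}$, take competitors $S,S'$ for $\Phi_{m+1},\Phi_{m-1}$ and move an element of $S\setminus S'$ from $S$ to $S'$. In particular, (A) implies (B) if $r<s$.

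(iii) If $r<\infty$, then $\|\cdot\|_D$ is never equivalent to $\|\cdot\|_B$. Let $f$ be the characteristic function of the set $Q_{\{N\}}$ from \eqref{QS} below. Then $\|f\|_D\lesssim1+\beta_N$, whereas $\|f\|_B\gtrsim\sigma_N$ because $\omega_1(f,t)_p\gtrsim1$ for $t\ge2^{-N}$. The ratio $\sigma_N/(1+\beta_N)$ is unbounded, since otherwise $\sigma$ would grow geometrically.
\end{remark}

The next theorem shows exactly what is left of the embedding at and below the threshold.

\begin{theorem}\label{hull}
Let $b\approx\ell^\alpha$ on $(0,1)$. Define the space $Y$ by $\|f\|_Y:=\|f\|_p+\varrho(f)$, where
\begin{itemize}
\item[(a)] $\varrho(f)=\|f\|_{Z_{p,r,n,b}}$ if $\alpha\ge0$ and $\alpha+1/r>1/s$;
\item[(b)] $\varrho(f)=\big\|t^{-1/r}\|f^*\|_{p;(0,t)}\big\|_{r;(0,1)}$ if $p<2$, $p\le r<\infty$ and $\alpha+1/r=1/p$;
\item[(c)] $\varrho(f)=\|\ell^{1/2}f^*\|_{p;(0,1)}$ if $p\ge2$, $r=2$ and $\alpha=0$;
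\item[(d)] $\varrho(f)=0$ in all other cases.
\end{itemize}
Then $\uB^{0,b}_{p,r}\hookrightarrow Y$, and for every $f\in Y$ there is $g$ with $g^*\ge f^*$ and $\|g\|_D\lesssim\|f\|_Y$. Thus $Y$ is the smallest r.i.\ target of both $\uB^{0,b}_{p,r}$ and $D^{0,b}_{p,r}$.
\end{theorem}

We do not determine the smallest target for non-logarithmic $b$ violating condition (iii) of Theorem~\ref{main}. For every $b$, however, the ball of steps in $\omega_1$ may be replaced by the most favourable set of the same measure. Let $V(t)$ be the volume of a ball of radius $t$, and put
\[
\omega_\circ(f,t)_p:=\inf\Big\{\sup_{h\in U}\|\Delta_hf\|_p:\ U\subset\R^n,\ |U|=V(t)\Big\}\le\omega_1(f,t)_p.
\]

\begin{theorem}\label{const}
Under the assumptions of Theorem~\ref{main} there are $A,C$ such that
\begin{equation}\label{AC}
\|f\|_Z\le A\,\|t^{-1/r}b(t)\,\omega_\circ(f,t)_p\|_{r;(0,1)}+C\|f\|_p\quad\text{for all }f\in L_p(\R^n).
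\end{equation}
If $q<\infty$ and $b_r(t/2)/b_r(t)\to1$ as $t\to0_+$, then the infimum of those $A$ for which \eqref{AC} holds with some $C$ equals
\[
2^{-1/p}\,(nr/q)^{1/q}.
\]
This infimum is the same if $\omega_\circ$ is replaced by $\omega_1$.
\end{theorem}

Both sides of \eqref{AC} are invariant under volume-preserving linear maps, while $\|\chi_P\|_B$ is unbounded over boxes $P$ of volume one. So the right-hand side of \eqref{AC} is never equivalent to $\|f\|_B$.

\section{Auxiliary assertions}

For $f\in L_p(\R^n)$ we define two non-increasing sequences,
\[
F_m=F_m(f):=\|f^*\|_{p;(0,2^{-mn})},\qquad E_m:=\big\|(|f|-f^*(2^{-mn}))_+\big\|_p .
\]

\begin{lemma}\label{disc}
{\rm(i)} If $x\ge0$ is non-increasing, then $\|\bar\beta x\|_{\ell_q}\approx\|(2^kx_{m_k})_k\|_{\ell_q}$.

{\rm(ii)} $\|f\|_p+\|f\|_Z\approx\|f\|_p+\|\bar\beta F\|_{\ell_q}\approx\|f\|_p+\|\bar\beta E\|_{\ell_q}$.
\end{lemma}

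\begin{proof}
(i) The $\ell_q$ quasi-norm of $\bar\beta$ over $[m_k,m_{k+1})$ is $\lesssim2^k$, which gives the upper bound. For a large fixed $L$ and $k\ge L$, its quasi-norm over $(m_{k-L},m_k]$ is $\gtrsim2^k$. These intervals have bounded overlap, and $x_{m_k}\le x_0$ for $k<L$. This gives the lower bound.

(ii) The first equivalence follows by splitting $(0,\infty)$ at the points $2^{-mn}$. Clearly $E_m\le F_m$. Moreover, $f^*(1)\le\|f\|_p$ and $f^*(2^{-(j+1)n})-f^*(2^{-jn})\le2^{(j+1)n/p}E_j$. Therefore
\[
F_m\lesssim E_m+2^{-mn/p}f^*(2^{-mn})\lesssim2^{-mn/p}\|f\|_p+\sum_{j\le m}2^{(j-m)n/p}E_j,
\]
and \eqref{conv} completes the proof.
\end{proof}

The following estimate is our main tool. It matters that its constant appears only inside the minimum, because $\sigma_{2m}/\sigma_m$ may be unbounded.

\begin{theorem}\label{ent}
There is $K=K(n,p)\ge1$ with the following property. For every system of steps, every $m\in\N_0$ and every $\phi\ge0$ with $\|\phi\|_p=1$ and $|\{\phi>0\}|\le2^{-mn}$,
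\[
\sum_{j\ge0}\min\{1,K\,d_j(\phi)^s\}\ge m .
\]
\end{theorem}

\begin{proof}
Put $v:=\phi^{p/2}$ and $\eps_k:=\max_i\|\Delta_{h_{k,i}}v\|_2$. If $p\le2$, then $|\Delta_hv|^2\le|\Delta_h\phi|^p$. If $p>2$, the mean value theorem and H\"older's inequality give $\|\Delta_hv\|_2\lesssim\|\Delta_h\phi\|_p$. In both cases
\begin{equation}\label{mazur}
\eps_k^2\lesssim\delta_k(\phi)^s\le2^{(k-j)/2}d_j(\phi)^s\qquad(k\ge j\ge1).
\end{equation}

\emph{Step 1. The heat flow.} For $\tau>0$ let
\[
\gamma_\tau(x):=(4\pi\tau)^{-n/2}\sum_{z\in\mathbb Z^n}e^{-|x+z|^2/(4\tau)},\qquad
g_\tau(x):=\int_{\R^n}v(x-y)^2\gamma_\tau(y)\,dy.
\]
Then $g=g_\tau$ is a smooth positive probability density on $\mathbb T^n=\R^n/\mathbb Z^n$ and solves the heat equation. In the rest of the proof, integrals and norms in $x$ are taken over $\mathbb T^n$. Put
\[
w:=\sqrt g,\qquad H(\tau):=\int g\log g,\qquad I(\tau):=-H'(\tau)=\int\frac{|\nabla g|^2}g=4\|\nabla w\|_2^2 .
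\]
As $\tau\to0$, $g_\tau$ tends in $L_1$ to the periodization of $v^2$, which vanishes outside a set of measure at most $2^{-mn}$. By Fatou's lemma and Jensen's inequality, $H(0_+)\ge mn\log2$. Also $H(1)\le n\log2$, since $\gamma_1\le2^n$. Hence
\begin{equation}\label{total}
\int_0^1I(\tau)\,d\tau\ge(m-1)\,n\log2 .
\end{equation}
By the Cauchy--Schwarz inequality, $I(\tau)$ is at most the same quantity for the Gauss kernel on $\R^n$, that is,
\begin{equation}\label{fisher}
I(\tau)\le n/(2\tau).
\end{equation}
Since $w(x)$ is the norm of $v(x-\cdot)$ in $L_2(\R^n,\gamma_\tau\,dy)$, the triangle inequality gives $|\Delta_hw(x)|^2\le\int_{\R^n}|\Delta_hv(x-y)|^2\gamma_\tau(y)\,dy$. Integrating in $x$, we get
\begin{equation}\label{contr}
\|\Delta_{h_{k,i}}w\|_2\le\eps_k .
\end{equation}

\emph{Step 2. A differential inequality.} Differentiation and integration by parts give the classical identity $-I'=2\int g\,|\nabla^2\log g|^2$, with the Hilbert--Schmidt norm (cf.\ \cite{BE85}). In particular, $I$ is non-increasing. Let $\partial$ be the derivative along a unit vector. Since $\int\partial^2w\,(\partial w)^2/w=\frac13\int(\partial w)^4/w^2$, we obtain (cf.\ \cite{LV95})
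\[
-I'\ge2\int g\,(\partial^2\log g)^2=8\int\Big(\partial^2w-\frac{(\partial w)^2}w\Big)^2\ge8\|\partial^2w\|_2^2 .
\]
Taylor's formula and \eqref{contr} now give $\|h_{k,i}\cdot\nabla w\|_2\le\eps_k+4^{-k}(-I')^{1/2}$. By \eqref{sys}, the inverse of the matrix with rows $2^kh_{k,i}$ is bounded in terms of $n$. Thus, with $C_1=C_1(n)$,
\begin{equation}\label{ode}
I(\tau)\le C_1\big(4^k\eps_k^2-4^{-k}I'(\tau)\big)\qquad(\tau>0,\ k\ge1).
\end{equation}

\emph{Step 3. Summation over scales.} Fix $L\in\N$ with $\exp(-3\cdot4^{L-1}/C_1)\le1/8$, and put $y_j:=4^{-j}I(4^{-j})$. Gronwall's lemma, applied to \eqref{ode} with $k=j+L$ on $[4^{-j-1},4^{-j}]$, yields
\[
y_j\le C_14^L\eps_{j+L}^2+\tfrac12\,y_{j+1}.
\]
The sequence $y$ is bounded by \eqref{fisher}. Iterating and using \eqref{mazur}, we get $y_j\lesssim\sum_{k\ge j}2^{j-k}\eps_k^2\lesssim d_j(\phi)^s$ for $j\ge1$. By \eqref{fisher} and the monotonicity of $I$,
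\[
\int_{4^{-j}}^{4^{1-j}}I(\tau)\,d\tau\le\min\{n\log2,\,3y_j\}\le n\log2\cdot\min\{1,Kd_j(\phi)^s\}.
\]
We sum over $j\ge1$ and use \eqref{total}. The term $j=0$ in the assertion equals $1$.
\end{proof}

We turn to test functions. A \emph{disjoint sum} of functions with bounded supports is a sum of their translates whose supports are more than $1$ apart. The quantities $\|\cdot\|_p^p$ and $\|\Delta_h\cdot\|_p^p$, $|h|\le1$, are additive under disjoint sums.

For a finite $S\subset\N$, let $Q_S$ be the set of all $x\in[0,1)^n$ such that the $k$-th binary digit of every coordinate is $0$ for all $k\in S$. Then
\begin{equation}\label{QS}
|Q_S|=2^{-n\#S},\qquad\|\Delta_{2^{-j}e_i}\chi_{Q_S}\|_p^p\le2|Q_S|\sum_{k\in S\cup\{0\},\ k\le j}2^{k-j}.
\end{equation}
Indeed, let $k$ be the largest index in the sum. Adding $2^{-j}e_i$ moves $x$ out of $Q_S$ only if the digits $k+1,\dots,j$ of $x_i$ all equal $1$.

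\begin{definition}
Put $\kappa:=64n$ and let $m\in\N_0$. A finitely supported sequence $\theta$ in $[0,1]$ is \emph{$m$-admissible} if $\theta_0=\dots=\theta_J=1$ for some $0\le J\le m$ such that either $J=m$, or
\begin{equation}\label{adm}
\sum_{j>J}\theta_j^s\ge\kappa(m-J)+\begin{cases}0,&p\ge2,\\ \log_2N,&p<2,\end{cases}
\end{equation}
where $N:=\#\{j>J:\theta_j>0\}\ge1$.
\end{definition}

\begin{lemma}\label{test}
If $\theta$ is $m$-admissible, then there is $\psi\ge0$ with bounded support such that $|\{\psi\ge1\}|\ge2^{-mn}$, $\|\psi\|_p^p\lesssim2^{-mn}$ and
\[
\|\Delta_{2^{-j}e_i}\psi\|_p^p\lesssim2^{-mn}\sum_{k\le j}(4/5)^{j-k}\theta_k^p\qquad(j\ge1,\ 1\le i\le n).
\]
The constants depend only on $n$ and $p$.
\end{lemma}

\begin{proof}
If $J=m$, take $\psi=\chi_{Q_{\{1,\dots,m\}}}$. Let $J<m$.

I. Assume that $p<2$. Put $v:=\lceil\log_2N\rceil$ and $T:=2^{vn}\ge N$. Form a list in which each $j>J$ occurs $\lfloor T\theta_j^p\rfloor\le T$ times in a row. By \eqref{adm}, its length is at least $T(m-J+v)$. Deal the first $T(m-J+v)$ entries cyclically into $T$ sets and add $1,\dots,J$ to each set. No set receives an index twice. We get sets $S_1,\dots,S_T$ of cardinality $m+v$, and each $k$ lies in at most $T\theta_k^p$ of them. By \eqref{QS}, the disjoint sum of the functions $\chi_{Q_{S_\nu}}$ has the required properties.

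II. Assume that $p\ge2$. Let $\rho_k(x)=\pm1$ according as the $k$-th digit of $x_1$ is $0$ or $1$. With $Q:=[0,2^{-J})^n$, consider the Riesz product
\[
g:=2^{Jn}\chi_Q\prod_{k>J}\big(1+\tfrac12\theta_k\rho_k\big).
\]
Under the probability measure $g\,dx$, the digits of order greater than $J$ are independent and take each value with probability at most $3/4$.

Let $h=2^{-j}e_i$ with $j>J$. For $J<k\le j$, let $G_k\subset Q$ be the set where the digits $k,\dots,j$ of $x_i$ are $0,1,\dots,1$. These sets partition $Q\cap(Q-h)$. On $G_k$, adding $h$ turns these digits into $1,0,\dots,0$ and changes no other digit, so $|\Delta_h\log g|\lesssim\theta_k+\dots+\theta_j$. The sets $G_k$ and $G_k+h$ have probability at most $(3/4)^{j-k}$, and the sets $Q\setminus(Q\pm h)$ have probability at most $(3/4)^{j-J}$. Since $|a^{1/p}-c^{1/p}|^p\le(a+c)|\log(a/c)|^p$ and $\theta_J=1$,
\[
\|\Delta_hg^{1/p}\|_p^p\lesssim(\tfrac34)^{j-J}+\sum_{J<k\le j}(\tfrac34)^{j-k}(\theta_k+\dots+\theta_j)^p\lesssim\sum_{k\le j}(\tfrac45)^{j-k}\theta_k^p .
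\]
For $j\le J$ the resulting bound is trivial, as $\theta_j=1$.

Next, $\frac12(\sqrt{1+a}+\sqrt{1-a})\le e^{-a^2/8}$ for $0\le a\le1$. So \eqref{adm} gives
\[
\int\sqrt g\le2^{-Jn/2}e^{-2n(m-J)}\le\tfrac12\,2^{-mn/2},\qquad\text{whence}\quad\int_{\{g\le2^{mn}\}}g\le\tfrac12 .
\]
Thus $\phi:=(2^{-mn}g)^{1/p}$ satisfies $\int_{\{\phi>1\}}\phi^p\ge2^{-mn-1}$. Let $\psi$ be a disjoint sum containing $\lceil2^{(k+1)p+1}\rceil$ copies of $T_k(\phi)$ for each $k\ge0$; only finitely many of them are non-zero. Then
\[
|\{\psi\ge1\}|\ge2\sum_k2^{(k+1)p}|\{\phi>2^k\}|\ge2\int_{\{\phi>1\}}\phi^p\ge2^{-mn}.
\]
By \eqref{trunc}, $\|\psi\|_p\lesssim\|\phi\|_p$ and $\|\Delta_h\psi\|_p\lesssim\|\Delta_h\phi\|_p$.
\end{proof}

\begin{corollary}\label{sum}
For $\nu$ in a countable set, let $a_\nu\ge0$ and let $\theta^\nu$ be $m(\nu)$-admissible. Put $\Theta_j:=\|(a_\nu\theta^\nu_j)_\nu\|_{\ell_p}$. Then there is $g\ge0$ such that
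\[
\|g\|_D\lesssim\|\beta\Theta\|_{\ell_r},\qquad|\{g\ge a_\nu2^{m(\nu)n/p}\}|\ge2^{-m(\nu)n}\quad\text{for all }\nu .
\]
In particular, $F_{m(\nu)}(g)\ge a_\nu$.
\end{corollary}

\begin{proof}
Take the disjoint sum of the functions $a_\nu2^{m(\nu)n/p}\psi_\nu$, with $\psi_\nu$ from Lemma~\ref{test}, and use \eqref{conv}. Note that $\|g\|_p\lesssim\Theta_0$.
\end{proof}

\section{Proof of the sufficiency part of Theorem \ref{main}}

By \eqref{chain}, (i) implies (ii). By \eqref{choice}, the next theorem shows that (iii) implies~(i).

\begin{theorem}\label{suff}
If condition {\rm(iii)} of Theorem~\ref{main} holds, then $\|f\|_Z\lesssim\|\beta\delta(f)\|_{\ell_r}$ for all $f\in L_p(\R^n)$, uniformly over all systems of steps.
\end{theorem}

\begin{proof}
Let $x(f)$ be the non-increasing rearrangement of the sequence $d(f)$. Every non-empty set $\{j:d_j(f)>\lambda\}$, $\lambda>0$, is finite and contains $0$. We apply (A) to these sets and integrate against $d(\lambda^r)$; if $r=\infty$, we multiply by $\lambda$ and take the supremum. Together with Lemma~\ref{disc}\,(i), this gives
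\begin{equation}\label{rearr}
\|(2^kx_{m_k}(f))_k\|_{\ell_r}\approx\|\beta x(f)\|_{\ell_r}\lesssim\|\beta d(f)\|_{\ell_r}\lesssim\|\beta\delta(f)\|_{\ell_r}.
\end{equation}

Suppose that $0<u\le s$ and $\sigma_m^u\approx\Phi_m$, where $\Phi$ is non-decreasing and convex. We claim that every non-negative $\phi\in L_p$ with $|\{\phi>0\}|\le2^{-m_ln}$ satisfies
\begin{equation}\label{claim}
(2^l\|\phi\|_p)^s\lesssim\sum_k2^{-(s-u)|k-l|}\big(2^kx_{m_k}(\phi)\big)^s .
\end{equation}
We may assume that $\|\phi\|_p=1$. The numbers $y_j:=\min\{1,Kx_j(\phi)^s\}$ lie in $[0,1]$, and their sum is at least $m_l$ by Theorem~\ref{ent}. Since the increments of $\Phi$ are non-negative and non-decreasing,
\[
\Phi_{m_l}-\Phi_0\le\sum_j(\Phi_{j+1}-\Phi_j)\,y_j\le\sum_k\Phi_{m_{k+1}}\,y_{m_k}.
\]
Hence $2^{lu}\lesssim1+\sum_k2^{ku}y_{m_k}$. For $l\ge L$, the term $1$ and the terms with $k<l-L$ add up to $O(2^{(l-L)u})$. For a large fixed $L$ they are absorbed by the left-hand side. This leaves $1\lesssim\sum_{k\ge l-L}2^{(k-l)u}x_{m_k}(\phi)^s$, which implies \eqref{claim}. For $l<L$, \eqref{claim} follows from $x_0(\phi)\ge\|\phi\|_p$.

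I. Assume (B), so that we can take $u<s$. We apply \eqref{claim} to $\phi=(|f|-f^*(2^{-m_ln}))_+$, for which $\|\phi\|_p=E_{m_l}$ and $x(\phi)\le x(f)$. The unweighted form of \eqref{conv} gives
\[
\|(2^lE_{m_l})_l\|_{\ell_q}\le\|(2^lE_{m_l})_l\|_{\ell_r}\lesssim\|(2^kx_{m_k}(f))_k\|_{\ell_r}.
\]
The result follows from \eqref{rearr} and Lemma~\ref{disc}.

II. Assume that $r=s$ and $q\ge p$. By Lemma~\ref{disc} it suffices to take $q=p$. The case $p=q=r<2$ follows from the case $p=q=r=2$, applied to $|f|^{p/2}$ and $b^{p/2}$. So let $q=p\ge2=r$. Following Maz'ya's truncation method, put
\[
\lambda_k:=f^*(2^{-m_kn}),\qquad f_k:=\min\{(|f|-\lambda_k)_+,\lambda_{k+1}-\lambda_k\}.
\]
By Remark~\ref{rem}\,(ii), \eqref{claim} holds with $u=s=2$. With \eqref{rearr} it gives $2^k\|f_k\|_p\lesssim\|\beta d(f_k)\|_{\ell_2}$. Since $\sum_kf_k\le|f|$ and $\sum_k|\Delta_hf_k|\le|\Delta_hf|$, we have $\sum_kd_j(f_k)^p\le d_j(f)^p$ for all $j$. As $p\ge2$, Minkowski's inequality yields
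\[
\big\|(2^k\|f_k\|_p)_k\big\|_{\ell_p}\lesssim\|\beta d(f)\|_{\ell_2}\lesssim\|\beta\delta(f)\|_{\ell_2}.
\]
Finally, $E_{m_l}\le\sum_{k\ge l}\|f_k\|_p$, so $\|(2^lE_{m_l})_l\|_{\ell_p}$ obeys the same bound. Lemma~\ref{disc} completes the proof.
\end{proof}

\section{Proof of the necessity part of Theorem \ref{main}}

Assume (ii). By Lemma~\ref{disc}\,(ii) and the monotonicity of $F$,
\begin{equation}\label{weak}
\sigma_mF_m(f)\lesssim\|f\|_D .
\end{equation}
Take $f=\chi_{Q_S}$ with $S\subset\N$, $\#S=m$. Then $F_m(f)=\|f\|_p$, while \eqref{QS} and \eqref{conv} give $\|f\|_D\lesssim\|f\|_p\|(\beta_j)_{j\in S\cup\{0\}}\|_{\ell_r}$. This proves (A).

By Remark~\ref{rem}\,(ii), it remains to prove (B) in two cases: $r>s$, and $r=s=2\le q<p$. By \eqref{weak} and Corollary~\ref{sum}, every $m$-admissible $\theta$ satisfies $\sigma_m\lesssim\|\beta\theta\|_{\ell_r}$. For $L\in\N$ put
\[
R:=2^L,\qquad\mu_l:=m_{lL},\qquad I_l:=(\mu_l,\mu_{l+1}]\cap\N,\qquad W_l:=\mu_{l+1}-\mu_l .
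\]
We have $\sigma_{\mu_l}\approx R^l$ with constants independent of $L$. Hence we can fix $L$ so large that, for all $l$, $W_l\ge1$ and
\begin{equation}\label{no}
\|(\beta_j\theta_j)_{j>\mu_l}\|_{\ell_r}>R^l\quad\text{for every $\mu_{l+1}$-admissible }\theta .
\end{equation}
Implicit constants below may depend on $L$, but not on $l$ or $M$.

Let $M\in\N$ and $\emptyset\ne\mathcal I\subset\{l,\dots,l+M\}$. Put $\theta_j=1$ for $j\le\mu_l$, $\theta_j=c\,(\#\mathcal I)^{-1/r}R^{l-i}$ for $j\in I_i$, $i\in\mathcal I$, and $\theta_j=0$ otherwise. For a small constant $c\in(0,1)$ the inequality in \eqref{no} fails, so $\theta$ is not $\mu_{l+1}$-admissible. Let $\Sigma:=\sum_{j>\mu_l}\theta_j^s$. If $p\ge2$, we conclude that $\Sigma<\kappa W_l$. If $p<2$, then $\Sigma<\kappa W_l+\log_2N$, where $N\le\Sigma\,c^{-s}(M+1)^{s/r}R^{Ms}$, and so $\Sigma\lesssim W_l+M$. Therefore
\begin{equation}\label{blocks}
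\sum_{i\in\mathcal I}R^{(l-i)s}W_i\lesssim(\#\mathcal I)^{s/r}(W_l+M),
\end{equation}
and the summand $M$ can be omitted if $p\ge2$.

We claim that for every sufficiently large $M$ there is $C_M$ such that
\begin{equation}\label{decay}
W_{l+M}\le\tfrac14R^{Ms}W_l+C_M\quad\text{for all }l .
\end{equation}

I. Let $r>s$. For $l\le i\le l+M$, \eqref{blocks} with $i$ in place of $l$ and $\mathcal I=\{l+M\}$ gives $R^{(i-l-M)s}W_{l+M}\lesssim W_i+M$. We multiply by $R^{(l-i)s}$, sum over $i$, and use \eqref{blocks} with $\mathcal I=\{l,\dots,l+M\}$. The result is
\[
M\,R^{-Ms}W_{l+M}\lesssim M^{s/r}(W_l+M).
\]
As $s/r<1$, this implies \eqref{decay}.

II. Let $r=s=2\le q<p$, and suppose that $W_{l+M}>\frac14R^{2M}W_l$ for some $l$. By \eqref{blocks}, $W_i\lesssim R^{2(i-l)}W_l$ for $i\ge l$. Hence
\[
\mu_{l+\nu}-\mu_l\lesssim R^{2\nu}W_l\lesssim R^{2(\nu-M)}W_{l+M}.
\]
For $1\le\nu\le M/2$, let $\theta^\nu$ equal $1$ on $[0,\mu_l]$, $C_2R^{\nu-M}$ on $I_{l+M}$, and $0$ elsewhere. If first $C_2$ and then $M$ are large, $\theta^\nu$ is $\mu_{l+\nu}$-admissible. Corollary~\ref{sum} with $a_\nu=R^{-l-\nu}$ gives a function $g$ with
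\[
\|g\|_D\lesssim\sigma_{\mu_l}R^{-l}+\sigma_{\mu_{l+M+1}}R^{-l-M}M^{1/p}\lesssim M^{1/p}.
\]
On the other hand, Lemma~\ref{disc} shows that
\[
\|g\|_p+\|g\|_Z\gtrsim\big\|\big(R^{l+\nu}F_{\mu_{l+\nu}}(g)\big)_{1\le\nu\le M/2}\big\|_{\ell_q}\gtrsim M^{1/q}.
\]
Since $q<p$, this contradicts (ii) for large $M$. So \eqref{decay} holds with $C_M=0$.

Now fix $M$ such that \eqref{decay} holds and $R^{Ms}\ge8$. Iteration and $W_l\ge1$ give $W_{l+\nu M}\le(1+C_M)4^{-\nu}R^{\nu Ms}W_l$. Thus, for a large multiple $P$ of $M$,
\[
W_{l+P}\le\tfrac12R^{Ps}W_l=R^{Pu}W_l\quad\text{for all }l,
\]
where the equality defines $u\in(0,s)$. Summation gives
\[
\mu_{(k+2)P}-\mu_{(k+1)P}\le R^{Pu}(\mu_{(k+1)P}-\mu_{kP}).
\]
Hence the piecewise linear function $\Phi$ with $\Phi(\mu_{kP})=R^{kPu}$, $k\in\N_0$, is increasing and convex. Since $\Phi(m)\approx\sigma_m^u$, condition (B) holds. \qed

\section{Optimal targets: proof of Theorem \ref{hull}}

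Case (b) needs an inequality of Talagrand type. On the cube, such inequalities are known to follow from the logarithmic Sobolev inequality (cf.\ \cite{FS07}). We obtain ours from Theorem~\ref{suff} by duality.

\begin{lemma}\label{tal}
Let $p<2$. For all systems of steps and all $v\in L_p(\R^n)$ with $0\le v\le1$,
\[
\|v\|_2^2\lesssim\sum_{j\ge0}\frac{\delta_j(v)^p}{\ell(\delta_j(v)^p)},
\]
where the terms with $\delta_j(v)=0$ are omitted.
\end{lemma}

\begin{proof}
Put $\Lambda(\xi):=1+\sum_{j,k}|e^{ih_{j,k}\cdot\xi}-1|^2$, and use the unitary Fourier transform. Theorem~\ref{suff}, with all three exponents equal to $2$ and $b=1$ on $(0,1)$, gives $\int_0^\infty\ell\,(w^*)^2\lesssim\int\Lambda|\hat w|^2$ for $w\in L_2$. Given $z\in L_2$, define $w$ by $\hat w=\hat z/\Lambda$. Then
\[
X:=\int\frac{|\hat z|^2}\Lambda=\int w\bar z\le\int_0^\infty w^*z^*\lesssim X^{1/2}\Big(\int_0^\infty\frac{(z^*)^2}\ell\Big)^{1/2},
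\]
so $X\lesssim\int_0^\infty(z^*)^2/\ell$. Let $|z|\le1$ and $y:=\|z\|_p^p\in(0,1)$. Splitting the last integral at $\sqrt y$ and using $z^*(\sqrt y)^p\le\sqrt y$, we get
\[
X\lesssim\frac y{\ell(\sqrt y)}+y^{1+(2-p)/(2p)}\lesssim\frac y{\ell(y)} .
\]
For $y\ge1$ the final bound is trivial. By the definition of $\Lambda$, $\|v\|_2^2$ is the sum of the quantities $X$ for $z=v$ and for all $z=\Delta_{h_{j,k}}v$. Since $y/\ell(y)$ is increasing, the lemma follows.
\end{proof}

\begin{proof}[Proof of the embedding $\uB^{0,b}_{p,r}\hookrightarrow Y$]
Case (d) is trivial. Case (a), and case (b) with $r=p$, are contained in Theorem~\ref{main}. Case (c) follows from Theorem~\ref{main} with $q=p$ and Fubini's theorem, because then $\bar b^p\approx\ell^{p/2-1}$ on $(0,1)$.

Consider (b) with $r>p$, so that $\alpha>0$. Let $\|f\|_{\uB}=1$ and take a system satisfying \eqref{choice}. In particular, $\delta_j(f)\lesssim(j+1)^{-\alpha}$. Fix $m$ and put $\phi:=(|f|-f^*(2^{-mn}))_+$ and $v_k:=T_k(\phi)$, $k\ge0$. By \eqref{trunc},
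\[
\sum_k2^{kp}\delta_j(v_k)^p\lesssim\delta_j(f)^p .
\]
Since also $0\le v_k\le\chi_{\{\phi>0\}}$, we have $\delta_j(v_k)^p\lesssim\min\{2^{-mn},(j+1)^{-\alpha p}\}$. Thus $\ell(\delta_j(v_k)^p)\gtrsim m+\log(j+2)$, and Lemma~\ref{tal} gives
\[
E_m^p\le2^{-mn}+\sum_k2^{(k+1)p}\|v_k\|_2^2\lesssim2^{-m}+\sum_{l\ge0}\frac{X_l}{m+l+1},
\]
where $X_l:=\sum_{2^l\le j+1<2^{l+1}}\delta_j(f)^p$. By H\"older's inequality,
\[
\sum_lX_l^{r/p}\lesssim\sum_j(j+1)^{r/p-1}\delta_j(f)^r\lesssim1 .
\]
Hilbert's inequality in $\ell_{r/p}$ yields $\|E\|_{\ell_r}\lesssim1$. Lemma~\ref{disc}\,(ii), with $q=r$ and a weight equal to $1$ on $(0,1)$, gives $\varrho(f)\lesssim1$.
\end{proof}

\begin{proof}[Proof of optimality]
Let $f\in Y$ and $a_m:=2^{-mn/p}f^*(2^{-(m+1)n})$, so that $\sum_{m\ge j}a_m^p\lesssim F_j^p$. It suffices to find $m$-admissible sequences $\theta^m$, $m\in\N_0$, with $\|\beta\Theta\|_{\ell_r}\lesssim\|f\|_Y$ in Corollary~\ref{sum}. The resulting $g$ satisfies $g^*\ge f^*$ on $(0,1)$. Adding the functions $f^*(\nu)\chi_{[0,1)^n}$, $\nu\in\N$, to the disjoint sum extends this to $(0,\infty)$ at the cost $O(\|f\|_p)$. Note that always $\Theta_j\lesssim\|f\|_p$.

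Put $\eta_0:=1$ and $\eta_j:=\min\{1,2/j\}^{1/s}$. Since $\sum_{j=1}^N\eta_j^s\ge2\log N-1$, the restriction of $\eta$ to $[0,2^{3\kappa(m+1)}]$ is $m$-admissible, with $J=0$.

(a) Take $\theta^m=\chi_{[0,m]}$. Then $\Theta_j\lesssim F_j$, and Lemma~\ref{disc}\,(ii) applies.

(b) Let $\theta^m$ be the above restriction of $\eta$. For $2^{3\kappa l}<j\le2^{3\kappa(l+1)}$ we have $\Theta_j\lesssim j^{-1/p}F_l$. As $\beta_j^r\approx j^{r/p-1}$, we get $\|\beta\Theta\|_{\ell_r}\lesssim\|f\|_p+\|F\|_{\ell_r}\lesssim\|f\|_Y$.

(c) Here $X:=\|(m^{1/2}a_m)_m\|_{\ell_p}\lesssim\varrho(f)$. Split $\N_0$ into consecutive finite intervals $G_0,G_1,\dots$ such that the norm of this sequence over $G_\nu$ is at most $2^{-\nu}X$. Put $N_\nu:=\kappa(1+\max G_\nu)$. For $m\in G_\nu$, let $\theta^m_0=1$, $\theta^m_j=(\kappa m/N_\nu)^{1/2}$ for $1\le j\le N_\nu$, and $\theta^m_j=0$ otherwise. The triangle inequality gives $\|(\Theta_j)_{j\ge1}\|_{\ell_2}\le\sqrt\kappa\sum_\nu2^{-\nu}X$.

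(d) It suffices to find one sequence $\theta$ with $\beta\theta\in\ell_r$ which has an $m$-admissible initial segment for every $m$, because then $\Theta\lesssim\|f\|_p\,\theta$. The following choices cover all remaining parameters.
\begin{itemize}
\item If $\alpha<0$, take the characteristic function of $\{0,1,2,4,8,\dots\}$.
\item If $\alpha+1/r<1/s$, or if $r=\infty$ and $\alpha=1/s$, take $\theta=\eta$.
\item If $p\ge2$, $2<r<\infty$ and $\alpha+1/r=1/2$, take $\theta_j=((j+1)\log(j+e))^{-1/2}$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{const}}

We begin with a standard averaging argument (cf.\ \cite{Kol89}, \cite{Fog21}). Let $0<\eps\le1/2$, $\phi:=(|f|-f^*(\eps V(t)))_+$ and $G:=\{\phi>0\}$. Then $|G|\le\eps V(t)$ and
\[
\|\Delta_hf\|_p^p\ge\|\Delta_h\phi\|_p^p\ge\int\phi(x)^p\big(2-\chi_G(x+h)-\chi_G(x-h)\big)\,dx .
\]
Averaging over $h$ in any set of measure $V(t)$, we get
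\begin{equation}\label{av}
\big\|(|f|-f^*(\eps V(t)))_+\big\|_p\le(2-2\eps)^{-1/p}\,\omega_\circ(f,t)_p .
\end{equation}
In particular, $E_m\le\omega_\circ(f,t)_p$ whenever $V(t)\ge2^{1-mn}$. By Lemma~\ref{disc}, $\|f\|_Z\lesssim\|f\|_p+\|\beta E\|_{\ell_r}$, and \eqref{AC} follows.

Now let $q<\infty$ and $b_r(t/2)/b_r(t)\to1$. For a bounded non-decreasing $g\ge0$ on $(0,\infty)$, put $\mathcal N(g):=\|t^{-1/r}b(t)g(t)\|_{r;(0,\infty)}$ and $t_\lambda:=\inf\{t:g(t)>\lambda\}$. Fubini's theorem and \eqref{tail} give
\[
\mathcal N(g)^r=\int_0^{\sup g}b_r(t_\lambda)^r\,d(\lambda^r),\qquad
\int_0^\infty(\bar bg)^q\,\frac{dt}t=\frac rq\int_0^{\sup g}b_r(t_\lambda)^q\,d(\lambda^q).
\]
Since $b_r(t_\lambda)$ is non-increasing in $\lambda$, the last expression is at most $(r/q)\,\mathcal N(g)^q$. Thus, with $F(t):=\|f^*\|_{p;(0,t^n)}$,
\begin{equation}\label{ZN}
\|f\|_Z\le(nr/q)^{1/q}\,\mathcal N(F).
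\end{equation}
For $M>1$ our assumption gives $b_r(t/M)^r\le(1+\eps)b_r(t)^r+C_{\eps,M}$ for all $t>0$. Hence
\begin{equation}\label{dil}
\mathcal N(g(M\,\cdot))^r\le(1+\eps)\mathcal N(g)^r+C_{\eps,M}(\sup g)^r .
\end{equation}
By \eqref{av} at the point $Mt$ and the bound $f^*(\eps V(Mt))\le C_\eps(Mt)^{-n/p}F(Mt)$,
\[
F(t)^r\le(1+\eps)(2-2\eps)^{-r/p}\,\omega_\circ(f,Mt)_p^r+C'_\eps M^{-nr/p}F(Mt)^r .
\]
Choose $M$ with $C'_\eps M^{-nr/p}\le\eps$. If the right-hand side of \eqref{AC} is finite, then $\mathcal N(F)<\infty$ by \eqref{AC} with $q=r$. So we may integrate, use \eqref{dil} and absorb the last term:
\[
(1-\eps-\eps^2)\,\mathcal N(F)^r\le(1+\eps)^2(2-2\eps)^{-r/p}\|t^{-1/r}b(t)\omega_\circ(f,t)_p\|_{r;(0,1)}^r+C''_\eps\|f\|_p^r .
\]
Together with \eqref{ZN}, this proves \eqref{AC} for every $A>2^{-1/p}(nr/q)^{1/q}$.

Conversely, let $f$ be the characteristic function of a ball of radius $\rho\to0$, normalized in $L_p$. By \eqref{tail},
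\[
\|f\|_Z\ge(nr/q)^{1/q}\,b_r(V(\rho)^{1/n})=\big((nr/q)^{1/q}+o(1)\big)\,b_r(\rho).
\]
On the other hand, $\omega_1(f,t)_p^p\le\min\{2,Ct/\rho\}$ and
\[
\int_0^\rho(t/\rho)^{r/p}\,b(t)^r\,\frac{dt}t\lesssim b(\rho)^r\lesssim b_r(\rho/2)^r-b_r(\rho)^r=o(b_r(\rho)^r).
\]
Therefore $\|t^{-1/r}b(t)\omega_1(f,t)_p\|_{r;(0,1)}\le(2^{1/p}+o(1))\,b_r(\rho)$. Since $b_r(\rho)\to\infty$, no $A<2^{-1/p}(nr/q)^{1/q}$ is possible, even with $\omega_1$ in place of $\omega_\circ$. \qed

\end{document}
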